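\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\qhat}{\hat{q}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\Msq}{|\bar{\mathcal{M}}|^2}
\newcommand{\avg}[1]{\left\langle\!\!\left\langle #1\right\rangle\!\!\right\rangle}
\renewcommand{\vec}{\mathbf}

\title{High-energy limit of jet transport coefficients for scattering on off-shell partons in the strongly interacting quark-gluon plasma}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We derive the dependence on the jet energy $E$ of the elastic transport coefficients $\qhat$ and $\Delta E=dE/dx$ in the dynamical quasiparticle model (DQPM) for $E\to\infty$. The masses, the full Lorentzian widths and quantum statistics are kept, at any temperature $T$ and baryon chemical potential $\mu_B$. With Feynman-gauge numerators and transverse external gluons, both coefficients of a leading quark or gluon equal $A\ln(E/T)+B+o(1)$. The slope $A$ is the thermal average of an elementary function, and $B$ is given by convergent integrals. The slopes differ from the perturbative ones because a fast recoil parton stays off shell. For the energy loss the difference survives at weak coupling, where the slope tends to $49/27$ times the perturbative value. We also show that the logarithmic law depends on the form of the gluon propagator. Without a width in the exchanged gluon, $\qhat$ grows as $\ln^2E$. With the longitudinal term of the massive propagator retained, $\qhat$ of a quark grows at least linearly in $E$.
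\end{abstract}

Collisions of heavy nuclei at RHIC and the LHC create a quark-gluon plasma (QGP) which is strongly coupled at the temperatures reached. Energetic partons from the initial hard scatterings cross this matter, and their deflection and energy loss carry information about its constituents.

Two coefficients summarize this interaction: the squared transverse momentum $\qhat$ and the energy $\Delta E$ transferred per unit length. In perturbative QCD (pQCD) their elastic parts grow logarithmically with the jet energy, as found for the energy loss by Bjorken \cite{Bjorken} and by Thoma and Gyulassy \cite{TG}. For massless on-shell scatterers the constants beyond the logarithm are also known \cite{BT,PP,AX}. Thermal masses and widths of the scatterers have been treated numerically, for heavy quarks in Refs.~\cite{Berrehrah,Sambataro,Hong} and, with masses only, for light partons in Ref.~\cite{Bobek}.

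Grishmanovskii \emph{et al.} \cite{G22,G23} computed the jet coefficients for off-shell medium partons in the dynamical quasiparticle model (DQPM) \cite{PC,Moreau}. They observed numerically a logarithmic rise of $\qhat$ and found it compatible with the pQCD asymptotics. Later DQPM studies added inelastic reactions with on-shell partons \cite{G24,Ingrosso}. To our knowledge the high-energy behavior of the off-shell integrals has not been derived. Here we obtain it through the constant term and identify the Feynman rules under which it is logarithmic. The separation into soft and hard transfers follows the idea of Refs.~\cite{BT,PP}, and the scaling variables are those of deep-inelastic scattering.

\section{Transport coefficients in DQPM}

Each species $j=q,\bar q,g$ has a pole mass $M_j$ and a width $\gamma_j$, with $0<\gamma_j<M_j$. Both depend on $T$ and $\mu_B$ but not on momentum. The propagator denominators and the time-like spectral functions are \cite{Moreau,G22}
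\begin{equation}
D_j(p)=p^2-M_j^2+2i\gamma_jp_0,\qquad
\tilde\rho_j(p)=\frac{4\gamma_jp_0}{|D_j(p)|^2}\,\frac{\theta(p^2)\theta(p_0)}{N_j(|\vec p|)} ,
\end{equation}
where $p_0$ is the energy in the rest frame of the medium. The factor $N_j$ ensures $\int dp_0\,p_0\tilde\rho_j/\pi=1$. With $r=|\vec p|$ and $e^2=r^2+M_j^2-\gamma_j^2$, integration gives
\begin{equation}
N_j=\frac12+\frac1\pi\left[\arctan\frac{e-r}{\gamma_j}+\arctan\frac{\gamma_j}{e+r}\right]
+\frac{\gamma_j}{2\pi e}\ln\frac{(e+r)^2+\gamma_j^2}{(e-r)^2+\gamma_j^2}.
\label{eq:N}
\end{equation}
Thus $N_j>1/2$, and $N_j=1/2+O(r^{-1}\ln r)$ at large $r$.

A massless jet parton with momentum $p=(E,0,0,E)$ scatters on a medium parton with $k=(\omega,\vec k)$. The outgoing jet has momentum $p_1$ and the recoil parton has $p_2=k+p-p_1$. The off-shell transport coefficient of Refs.~\cite{G22,G23} is
\begin{equation}
\langle\calO\rangle=\frac1{2E}\sum_j\int\frac{dn_j}{2\omega}\int\frac{d^3p_1}{(2\pi)^32E_1}\,
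\tilde\rho_j(p_2)(1\pm f_1)(1\pm f_2)\,\calO\,\Msq .
\label{eq:def}
\end{equation}
Here $dn_j=2\omega\,d_jf_j\tilde\rho_j(k)\,d^4k/(2\pi)^4$ is the density of scatterers, $d_j$ is the degeneracy, and the $f$ are Bose or Fermi distributions. For $q=p-p_1=(\nu,\vec q_T,q_z)$, the choice $\calO=q_T^2$ gives $\qhat$ and $\calO=\nu$ gives $\Delta E$.

Off-shell amplitudes are not unique, so we fix them as follows.
\begin{itemize}
\item All leading-order diagrams for elastic scattering are included with their interferences, and internal lines have the denominators $D_j$. The external medium partons have masses $m=\sqrt{k^2}$ and $W=\sqrt{p_2^2}$, as in Ref.~\cite{Moreau}.
\item The gluon propagator has the numerator $g_{\mu\nu}$. Ref.~\cite{G22} uses $g_{\mu\nu}-q_\mu q_\nu/M_g^2$. The extra term drops out of the $t$-channel for a quark jet. We show below that keeping it in the other channels destroys the logarithmic law.
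\item External gluons have the two polarizations that are transverse in the center-of-mass (CM) frame, in line with $d_g=16$.
\item We require $\nu\le\eta E$ with fixed $0<\eta<1$. The value $\eta=1/2$ identifies the jet with the leading parton \cite{PS} and avoids double counting for identical partons.
\end{itemize}

Let $Q^2=-q^2$ and $\kappa=\omega-k_z$, so that $0<\kappa\le2\omega$ and $s=m^2+2E\kappa$. From $p_1^2=0$ one finds $q_z=\nu+Q^2/2E$ and
\begin{equation}
q_T^2=Q^2\Big(1-\frac\nu E-\frac{Q^2}{4E^2}\Big),\qquad
W^2=m^2+2\kappa\nu-Q^2\Big(1+\frac{k_z}E\Big)-2\vec k_T\!\cdot\vec q_T .
\label{eq:kin}
\end{equation}
The phase space is $d^3p_1/2E_1=d\nu\,dQ^2d\varphi/4E$. Let $C_R$ and $C_j$ be the Casimirs ($4/3$ or $3$) of the jet and of the scatterer, and let $D_t=D_g(q)$. We define a reduced amplitude $H$ and a thermal average by
\begin{equation}
\Msq=2C_RC_jg^4E^2\frac{H}{|D_t|^2},\qquad
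\avg{X}=\frac{\alpha_s^2C_R}{2}\sum_jC_j\int\frac{dn_j}{\omega}\,X .
\end{equation}
Equation \eqref{eq:def} then becomes, without approximation, $\langle\calO\rangle=\avg{I}$ with
\begin{equation}
I=\int_{-\omega}^{\eta E}\!d\nu\int_0^{4EE_1}\!dQ^2\int\frac{d\varphi}{2\pi}\;
\tilde\rho_j(p_2)(1\pm f_1)(1\pm f_2)\,\frac{\calO\,H}{|D_t|^2}.
\label{eq:I}
\end{equation}

\section{Results}

\paragraph{High-energy law.}
For a quark or gluon jet, at fixed $T$, $\mu_B$ and $\eta$,
\begin{equation}
\qhat=A_{\qhat}\ln\frac ET+B_{\qhat}+o(1),\qquad
\Delta E=A_{\Delta E}\ln\frac ET+B_{\Delta E}+o(1)
\label{eq:main}
\end{equation}
as $E\to\infty$. The slopes are
\begin{align}
A_{\qhat}&=\avg{\pi\kappa\,R_{\qhat}}, & R_{\qhat}&=\frac{2\kappa}{\pi}\,\mathrm{Re}\,Z,\nonumber\\
A_{\Delta E}&=\avg{\tfrac\pi2\,R_{\Delta E}}, & R_{\Delta E}&=\frac{2\kappa^2}{\pi\gamma_g}\,\mathrm{Im}\,Z,
\label{eq:A}
\end{align}
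where
\begin{equation}
Z=\frac{(\kappa-i\gamma_g)\arctan(\kappa/\gamma_j)+\gamma_j\ln\Big[(1+i\kappa/\gamma_g)\sqrt{1+\kappa^2/\gamma_j^2}\,\Big]}{(\kappa-i\gamma_g)^2+\gamma_j^2}.
\label{eq:Z}
\end{equation}
The on-shell Coulomb logarithms correspond to $R_{\qhat}=R_{\Delta E}=1$.

To state the constants we introduce $y=\nu/E$, $\lambda=Q^2/2\nu$ and
\begin{equation}
L(\lambda)=\frac{\gamma_j}{(\kappa-\lambda)^2+\gamma_j^2},\qquad
w(\lambda)=\frac{L(\lambda)}{\lambda^2+\gamma_g^2},\qquad
a=\kappa^2\int_0^\kappa d\lambda\,w\,v .
\label{eq:a}
\end{equation}
We set $(\calO_0,v,\chi)=(Q^2,\,2\lambda,\,1-y)$ for $\qhat$ and $(\calO_0,v,\chi)=(\nu,1,1)$ for $\Delta E$. In both cases $A=\avg{a}$ and $B=\avg{a\ln\eta+b_{\rm soft}+b_{\rm hard}}$, with
\begin{align}
b_{\rm soft}&=\int_{-\omega}^\infty d\nu\left[\kappa^2\int_0^\infty dQ^2\int\frac{d\varphi}{2\pi}\,
\frac{\tilde\rho_j(p_2)(1\pm f_2)\,\calO_0}{|D_t|^2}-\frac a\nu\,\theta(\nu-T)\right],
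\label{eq:bsoft}\\
b_{\rm hard}&=\int_0^\eta\frac{dy}{y}\int_0^\kappa d\lambda\;w\,v\,\big[\chi\,h(y,\lambda)-\kappa^2\big].
\label{eq:bhard}
\end{align}
In Eq.~\eqref{eq:bsoft}, $p_2=k+(\nu,\vec q_T,\nu)$ with $|\vec q_T|=Q$. The function $h$ is the limit of $H$ at fixed $y$ and $\lambda$, specified in Step 2 below.

Three properties follow from these formulas.
\begin{itemize}
\item The slopes do not depend on $\eta$, and the masses enter them only through $dn_j$. The ratio of the gluon-jet slope to the quark-jet slope is exactly $9/4$.
\item The widths do not become negligible at large transfer. The recoil line has a width $2\gamma_j\nu$ in $W^2$, which grows at the same rate as the kinematic range $0<W^2\lesssim2\kappa\nu$.
\item For scattering on gluons, $w$ is symmetric under $\lambda\to\kappa-\lambda$. With $z=\kappa/\gamma_g$ this gives
\begin{equation}
R_{\Delta E}=2R_{\qhat},\qquad R_{\qhat}=\frac{2z}{\pi}\,\frac{z\arctan z+\ln(1+z^2)}{z^2+4}.
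\end{equation}
For $\alpha_s=0.3$ the DQPM width is $\gamma_g\simeq0.32\,T$. A thermal value $\kappa\simeq3T$ then means $z\simeq9$, where $R_{\qhat}\simeq1.18$ and $R_{\Delta E}\simeq2.37$.
\end{itemize}

\paragraph{Derivation.}
We use units $T=1$, take $\eta E\ge1$ and $(1-\eta)E\ge1$, and write $\tau=1+|\nu|$. The letter $P$ denotes a polynomial in $\omega$ with positive coefficients, which may change from line to line. Its coefficients depend on $\eta$ and on the medium parameters, but not on $E$, $\nu$ or $Q$. The letter $c$ denotes a positive constant of the same kind.

\emph{Step 1: uniform bounds.} For every real four-momentum $\ell$,
\begin{equation}
|D_j(\ell)|\ge c\,(1+|\ell_0|).
\label{eq:Dlow}
\end{equation}
Indeed, if $\ell_0^2\le M_j^2/2$ the real part of $D_j$ is at most $-M_j^2/2$, and otherwise the imaginary part suffices.

Together with $N_j>1/2$ and $1+f\le1+1/\ell_0$ for bosons, this gives $\tilde\rho_j(1\pm f)\le c/(1+\ell_0)$ and $\tilde\rho_jf\le c\,e^{-\ell_0}$. The second bound implies $\avg{P}<\infty$. We may therefore take $E\to\infty$ at fixed $k$, provided that all remainders are bounded by some $P$.

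The recoil energy $\omega_2=\omega+\nu$ is positive, and $\tau\le(1+\omega)(1+\omega_2)$. Squaring $q=p_2-k$ gives
\begin{equation}
\delta^2\equiv Q^2+m^2+W^2=2k\cdot p_2\le4\omega\omega_2\le P\tau .
\label{eq:delta}
\end{equation}
Hence, on the support of the integrand in Eq.~\eqref{eq:I},
\begin{equation}
Q^2\le P\tau,\qquad|\calO_0|\le P\tau,\qquad c\,\tau\le|D_t|\le P\tau,\qquad\tilde\rho_j(p_2)(1\pm f_2)\le P/\tau .
\label{eq:bounds}
\end{equation}
In particular $\lambda\le P$ for $\nu\ge1$, and
\begin{equation}
\int dQ^2\int\frac{d\varphi}{2\pi}\,\frac{\tilde\rho_j(p_2)(1\pm f_2)|\calO_0|}{|D_t|^2}\le\frac P\tau .
\label{eq:basic}
\end{equation}

\emph{Step 2: the amplitude.} We show that in every channel
\begin{equation}
|H-\kappa^2|\le P\sqrt{\tau/E}.
\label{eq:eik}
\end{equation}
In the CM frame all momentum components are $O(\sqrt s)$, spinors are $O(s^{1/4})$, and polarization vectors have unit length. Every diagram therefore has a numerator of size $O(s+M_j\sqrt s)\le PE$.

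By Eq.~\eqref{eq:Dlow}, the $s$-channel denominator has modulus at least $cE$. The $u$-channel one has modulus at least $c(1+|E_1-\omega|)\ge E/P$, because $E_1\ge(1-\eta)E$. These diagrams and the four-gluon contact term are thus bounded by $P$.

Let $\mathcal N$ be the $t$-channel numerator without coupling and color factors, and let $\theta$ be the CM scattering angle. Then
\[
\sin^2\frac\theta2=\frac{Q^2s}{(s-m^2)(s-W^2)} .
\]
For $\delta^2\le s/2$ this gives $\theta\le2\pi Q/\sqrt s$. In this region $\mathcal N/s$ is a smooth function of $(m/\sqrt s,\,W/\sqrt s,\,\theta)$ on a compact set. To see this, note that the helicity spinors of a medium parton contain only $(E^*+|\vec p^*|)^{1/2}=s^{1/4}$ and $(E^*-|\vec p^*|)^{1/2}=m/s^{1/4}$ or $W/s^{1/4}$, where stars denote CM quantities.

At the origin of these variables the two vertices are the forward currents $2p^\mu$ and $2k_\mu$, diagonal in helicity, for quarks and for transverse gluons. Up to a phase, therefore,
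\[
\mathcal N=4E\kappa\,\mathbf 1+O(\delta\sqrt s).
\]
For $\delta^2>s/2$ the same estimate holds because $\mathcal N=O(s)$.

Using Eqs.~\eqref{eq:delta} and \eqref{eq:bounds}, and $\tau/E\le P$, the sum of all diagrams satisfies
\[
\frac{\mathcal M\,D_t}{4g^2E}=\kappa\,T_R^a\otimes T_j^a+O\big(P\sqrt{\tau/E}\big).
\]
The color average of $|T^a_R\otimes T^a_j|^2$ is $C_RC_j/8$, which proves Eq.~\eqref{eq:eik}.

At fixed $y>0$ and $0<\lambda<\kappa$, Eq.~\eqref{eq:kin} gives $Q^2/s\to y\lambda/\kappa$ and $W^2/s\to y(1-\lambda/\kappa)$. The numerators divided by $s$ converge to their values at $m=M_j=0$. If $\gamma'$ is the width of the exchanged parton, the denominators behave as
\[
\frac{D_t}{2E}\to-y(\lambda-i\gamma_g),\qquad
\frac{D_s}{2E}\to\kappa+i\gamma',\qquad
\frac{D_u}{2E}\to-(1-y)(\kappa-i\gamma').
\]
None of these limits vanishes, so $h=\lim H$ exists and is obtained by these substitutions. For example, quarks of different flavor have
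\[
2E^2H=(p\cdot k)(p_1\cdot p_2)+(p\cdot p_2)(p_1\cdot k)-mW\,p\cdot p_1,
\qquad h=\kappa^2(1-y)+\tfrac12\kappa\lambda y^2 .
\]

Finally, $f_1$ is exponentially small in $E$. Equations \eqref{eq:kin} and \eqref{eq:eik} thus allow the decomposition
\begin{equation}
(1\pm f_1)\,\calO H=\kappa^2\calO_0+X,\qquad|X|\le P\,|\calO_0|\sqrt{\tau/E}.
\label{eq:split}
\end{equation}

\emph{Step 3: the term $\kappa^2\calO_0$.} Write its contribution to $I$ as $\int d\nu\,F_E(\nu)$. We claim that
\begin{equation}
|F_E(\nu)-a/\nu|\le P\nu^{-3/2}\qquad(1\le\nu\le\eta E).
\label{eq:tail}
\end{equation}
If $\nu$ is below a fixed polynomial in $\omega$, this follows from Eq.~\eqref{eq:basic} and $a\le P$. We may thus assume that $\nu$ exceeds any such polynomial needed below. The upper limit $Q^2=4EE_1$ corresponds to $\lambda\ge2(1-\eta)\nu$, so it then lies outside the support.

For $\lambda\le P$, Eq.~\eqref{eq:kin} and $\nu\le E$ give
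\[
\frac{W^2}{2\nu}=\kappa-\lambda+O(P\nu^{-1/2}),\qquad
\frac{\omega_2}{\nu}=1+O(P/\nu),\qquad
\frac{D_t}{2\nu}=-(\lambda-i\gamma_g)+O(1/\nu).
\]
Moreover $f_2=O(1/\nu)$. Since $\vec p_2^{\,2}\ge\omega_2(\omega_2-4\omega)$ by Eq.~\eqref{eq:delta}, Eq.~\eqref{eq:N} gives $N_j=1/2+O(\nu^{-1/2})$. The rescaled denominators are bounded below by the widths, so
\begin{equation}
\nu\,\tilde\rho_j(p_2)=2L(\lambda)\,\theta(\kappa-\lambda)+O(P\nu^{-1/2}).
\label{eq:scal}
\end{equation}
The only exception is an interval of length $P\nu^{-1/2}$ around $\lambda=\kappa$, where $\theta(W^2)$ and $\theta(\kappa-\lambda)$ may differ. There both sides are still bounded by $P$. Inserting $dQ^2=2\nu\,d\lambda$ and $\calO_0=\nu v$ proves Eq.~\eqref{eq:tail}.

At fixed $\nu$, $F_E$ converges to the first term in the bracket of Eq.~\eqref{eq:bsoft}, since its integrand is bounded, has bounded support and converges almost everywhere. Equations \eqref{eq:basic} and \eqref{eq:tail} now justify dominated convergence in $\nu$:
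\[
\int_{-\omega}^{\eta E}d\nu\,F_E(\nu)-a\ln(\eta E)\;\longrightarrow\;b_{\rm soft}.
\]
The left-hand side is bounded by $P$.

\emph{Step 4: the term $X$.} By Eqs.~\eqref{eq:basic} and \eqref{eq:split}, the region $\nu<1$ contributes $O(PE^{-1/2})$. For $\nu\ge1$ we change variables to $y$ and $\lambda$. By Eq.~\eqref{eq:bounds}, the integrand is bounded by $Py^{-1/2}$ on $0<y<\eta$, $0<\lambda<P$. By Eq.~\eqref{eq:scal} and Step 2, it converges for $\lambda\ne\kappa$ to
\[
y^{-1}\,w\,v\,(\chi h-\kappa^2)\,\theta(\kappa-\lambda).
\]
Dominated convergence gives $b_{\rm hard}$, and this contribution is again bounded by $P$. Taking the thermal average proves Eq.~\eqref{eq:main} with $A=\avg a$.

\emph{Step 5: the closed form.} Define $Z=\int_0^\kappa d\lambda\,L/(\lambda-i\gamma_g)$. Then $a=2\kappa^2\,\mathrm{Re}\,Z$ for $\qhat$ and $a=\kappa^2\,\mathrm{Im}\,Z/\gamma_g$ for $\Delta E$, which is Eq.~\eqref{eq:A}. With $x=\kappa-\lambda$ and $\zeta=\kappa-i\gamma_g$,
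\[
\frac1{(x^2+\gamma_j^2)(\zeta-x)}=\frac1{\zeta^2+\gamma_j^2}\left[\frac1{\zeta-x}+\frac{x+\zeta}{x^2+\gamma_j^2}\right].
\]
Integration over $0<x<\kappa$ yields Eq.~\eqref{eq:Z} and completes the derivation.

The slopes required only the bound \eqref{eq:eik} on the amplitude. Any other off-shell prescription that obeys this bound has the same slopes.

\paragraph{Comparison with pQCD.}
For a massless gas with three flavors at $\mu_B=0$,
\[
\sum_jC_j\int dn_j=\frac{84\,\zeta(3)}{\pi^2}\,T^3,\qquad
\sum_jC_j\int\frac{dn_j}{\omega}=4T^2+2T^2 ,
\]
where the last two terms come from gluons and from quarks and antiquarks, respectively. Setting both factors $R$ to one in Eq.~\eqref{eq:A} gives
\begin{equation}
A_{\qhat}^{\rm pQCD}=\frac{42\,\zeta(3)}{\pi}\,C_R\alpha_s^2T^3,\qquad
A_{\Delta E}^{\rm pQCD}=\frac{3\pi}2\,C_R\alpha_s^2T^2 .
\end{equation}
These are the known leading logarithms \cite{LBT,PS}, which checks our normalization.

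For $\kappa\gg\gamma_j,\gamma_g$, Eq.~\eqref{eq:Z} gives instead
\begin{equation}
R_{\qhat}=1+\frac{2\gamma_j}{\pi\kappa}\left(\ln\frac{\kappa^2}{\gamma_j\gamma_g}-1\right)+\dots,\qquad
R_{\Delta E}=1+\frac{\gamma_j}{\gamma_g}+\dots
\label{eq:narrow}
\end{equation}
The term $\gamma_j/\gamma_g$ arises because $w$ has two peaks. At $\lambda=\kappa$ the recoil parton is close to its pole, which is ordinary Coulomb scattering. At $\lambda=0$ the exchanged gluon is close to its pole and the recoil parton is far off shell. The second peak has relative weight $\gamma_j/\gamma_g$, and it transfers energy but little transverse momentum. The on-shell result is recovered if $\gamma_j\to0$ is taken before $\gamma_g\to0$, but not at a fixed ratio.

In the DQPM the ratio is fixed. The widths are \cite{G22}
\[
\gamma_j=\frac{C_jg^2T}{24\pi}\ln\Big(1+\frac{28.8}{g^2}\Big),
\]
so that $\gamma_q/\gamma_g=4/9$. In the weak-coupling limit at $\mu_B=0$, where $M_j/T$ and $\gamma_j/T$ vanish, we obtain
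\begin{equation}
\frac{A_{\qhat}}{A_{\qhat}^{\rm pQCD}}\to1,\qquad
\frac{A_{\Delta E}}{A_{\Delta E}^{\rm pQCD}}\to\frac{4\,(1+1)+2\,(1+\frac49)}{6}=\frac{49}{27}.
\label{eq:4927}
\end{equation}
The limit may be taken under the thermal integral for the following reasons. At fixed $\gamma_j/\gamma_g$ the factors $R$ are continuous functions of $\kappa/\gamma_g$ with finite limits at $0$ and $\infty$, so they are bounded. For each $\vec k\neq0$, the probability measure $\omega\tilde\rho_j\,d\omega/\pi$ is supported on $\omega\ge|\vec k|$ and concentrates at $\omega=|\vec k|$. The integrands are dominated by constant multiples of $f_j(|\vec k|)$ and $f_j(|\vec k|)/|\vec k|$, both of which are integrable.

The second peak requires $\nu\gg M_g^2/2\gamma_g=3\pi T/\ln(1+28.8/g^2)$. This scale is about $4.4\,T$ for $\alpha_s=0.3$, well below typical jet energies. Note also that the factors $R$ compare scatterers of equal density. The off-shell and on-shell densities differ, so $R>1$ does not by itself conflict with the off-shell reduction of $\qhat$ reported at finite $E$ in Ref.~\cite{G22}.

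\paragraph{Exchange without a width.}
Suppose that the $t$-channel gluon is only screened, $D_t=-(Q^2+M_g^2)$, while all other widths are kept. Then
\begin{equation}
\qhat=\avg{\frac{\gamma_j\kappa^2}{\kappa^2+\gamma_j^2}}\ln^2\frac ET+O\Big(\ln\frac ET\Big).
\label{eq:double}
\end{equation}
Step 2 used only the upper bound on $|D_t|$, so Eq.~\eqref{eq:split} still holds. The right-hand side of Eq.~\eqref{eq:basic} gains a factor $\ln(1+\tau)$, and the term $X$ contributes $O(P\ln E)$. In Step 3, with $\epsilon=M_g^2/2\nu$,
\[
F_E(\nu)=\frac{2\kappa^2}{\nu}\int_0^\kappa d\lambda\,\frac{\lambda\,L(\lambda)}{(\lambda+\epsilon)^2}+O(P/\nu)
=2\kappa^2L(0)\,\frac{\ln\nu}{\nu}+O(P/\nu).
\]
The exceptional interval $|\lambda-\kappa|\le d=P\nu^{-1/2}$ is covered by this error. On it, $\kappa^2\int d\lambda/(\lambda+\epsilon)$ is at most $4\kappa d$ if $\kappa\ge2d$, and at most $4d^2\ln(1+3d/\epsilon)$ otherwise. The second equality uses $L(\lambda)-L(0)=O(\lambda)$ and $\kappa^2|\ln\kappa|\le P$. Integration over $\nu$ gives Eq.~\eqref{eq:double}.

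The single logarithm in Eq.~\eqref{eq:main} thus relies on the width of the exchanged gluon. The double logarithm arises here within Eq.~\eqref{eq:def} and is a separate effect from the radiative one of Ref.~\cite{LMW}.

\paragraph{The longitudinal term.}
Finally we restore the numerator $g_{\mu\nu}-q_\mu q_\nu/M_g^2$ of Ref.~\cite{G22}. It is known from unstable vector bosons that broken Ward identities can spoil high-energy behavior \cite{Argyres}. Here this already happens in $u\bar u\to u\bar u$. In the $t$-channel the extra term vanishes, because the jet current is conserved. In the $s$-channel the Dirac equation gives
\[
(p+k)_\mu\,\bar v(k)\gamma^\mu u(p)=-m\,\bar v(k)u(p),\qquad
(p_1+p_2)_\mu\,\bar u(p_1)\gamma^\mu v(p_2)=-W\,\bar u(p_1)v(p_2).
\]
After averaging over spin and color, the square of the extra amplitude is
\[
|\bar{\mathcal M}_L|^2=\frac29\,g^4\,\frac{m^2W^2(s-m^2)(s-W^2)}{M_g^4\,|D_s|^2}.
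\]
At fixed $y$ and $\lambda$ this grows like $E$, since $W^2\simeq2Ey(\kappa-\lambda)$. The remaining amplitudes stay bounded, so $\Msq/E$ and $|\bar{\mathcal M}_L|^2/E$ have the same limit.

All channels and phase-space regions contribute non-negatively to $\qhat$. Fatou's lemma and Eq.~\eqref{eq:scal} therefore give, for a $u$-quark jet,
\begin{align}
\liminf_{E\to\infty}\frac{\qhat}{E}\;\ge\;&\frac{8\alpha_s^2}{9M_g^4}\int\frac{dn_{\bar u}}{\omega}\,\frac{m^2\kappa}{\kappa^2+\gamma_g^2}\int_0^\eta dy\,y^2(1-y)\nonumber\\
&\times\int_0^\kappa d\lambda\,L(\lambda)\,\lambda\,(\kappa-\lambda)\,\big[\kappa-y(\kappa-\lambda)\big]\;>\;0 .
\label{eq:linear}
\end{align}
This bound does not depend on the choice of gluon polarizations, and it also holds without the cut ($\eta=1$). If the energies in the internal propagators are taken in the CM frame, it holds with $\kappa^2+\gamma_g^2$ replaced by $\kappa^2$.

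The right-hand side of Eq.~\eqref{eq:linear} is at most
\[
\frac{\alpha_s^2\gamma_q}{27M_g^4}\int dn_{\bar u}\;m^2\,\frac\kappa\omega\,\ln\Big(1+\frac{\kappa^2}{\gamma_q^2}\Big).
\]
With such a small prefactor, this term need not be visible in a finite energy window like that of Refs.~\cite{G22,G23}. It does exclude a logarithmic asymptote for this propagator.

\section{Summary}

We have derived the high-energy limit of the elastic jet transport coefficients of the DQPM with off-shell medium partons. For the amplitudes specified in Section 1, $\qhat$ and $\Delta E$ of quark and gluon jets follow Eq.~\eqref{eq:main} at any $T$ and $\mu_B$. The slopes are given by Eqs.~\eqref{eq:A} and \eqref{eq:Z}, and the constants by Eqs.~\eqref{eq:bsoft} and \eqref{eq:bhard}. This turns the numerically observed logarithmic rise into an explicit formula.

The agreement with pQCD is only partial. The slope of $\qhat$ depends on the widths and reaches the perturbative value at weak coupling. The slope of $\Delta E$ tends to $49/27$ times the perturbative value. The logarithm turns into $\ln^2E$ if the exchanged gluon has no width, and into at least linear growth if the longitudinal term of the propagator is kept.

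These are statements about the model with momentum-independent widths, not about QCD itself. They show that the Lorentzian tails, far from the thermal momenta at which the model is fitted, affect jet transport at leading logarithmic order. We have not evaluated the thermal integrals numerically, bounded the rate at which the $o(1)$ terms vanish, or included $2\to3$ reactions. The formulas provide an analytic test for off-shell calculations of the elastic part, to which radiative contributions must be added before a comparison with data.

\begin{thebibliography}{99}
\bibitem{Bjorken} J.~D.~Bjorken, FERMILAB-PUB-82-059-THY (1982).
\bibitem{TG} M.~H.~Thoma and M.~Gyulassy, Nucl.\ Phys.\ B 351 (1991) 491.
\bibitem{BT} E.~Braaten and M.~H.~Thoma, Phys.\ Rev.\ D 44 (1991) 1298; Phys.\ Rev.\ D 44 (1991) R2625.
\bibitem{PP} S.~Peign\'e and A.~Peshier, arXiv:0802.4364.
\bibitem{AX} P.~Arnold and W.~Xiao, Phys.\ Rev.\ D 78 (2008) 125008.
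\bibitem{Berrehrah} H.~Berrehrah \emph{et al.}, arXiv:1405.3243.
\bibitem{Sambataro} M.~L.~Sambataro, S.~Plumari and V.~Greco, arXiv:2005.14470.
\bibitem{Hong} J.~Hong, arXiv:2607.15618.
\bibitem{Bobek} J.~Bobek and I.~Karpenko, arXiv:2612.31218.
\bibitem{G22} I.~Grishmanovskii, T.~Song, O.~Soloveva, C.~Greiner and E.~Bratkovskaya, arXiv:2204.01561.
\bibitem{G23} I.~Grishmanovskii, T.~Song, O.~Soloveva, C.~Greiner and E.~Bratkovskaya, proceedings of Hard Probes 2023, arXiv:2309.08296.
\bibitem{PC} A.~Peshier and W.~Cassing, Phys.\ Rev.\ Lett.\ 94 (2005) 172301.
\bibitem{Moreau} P.~Moreau, O.~Soloveva, L.~Oliva, T.~Song, W.~Cassing and E.~Bratkovskaya, arXiv:1903.10257.
\bibitem{G24} I.~Grishmanovskii, O.~Soloveva, T.~Song, C.~Greiner and E.~Bratkovskaya, arXiv:2402.04923.
\bibitem{Ingrosso} G.~Ingrosso, O.~Soloveva, I.~Grishmanovskii, T.~Song and E.~Bratkovskaya, arXiv:2606.13363.
\bibitem{PS} S.~Peign\'e and A.~V.~Smilga, arXiv:0810.5702.
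\bibitem{LBT} Y.~He, T.~Luo, X.-N.~Wang and Y.~Zhu, Phys.\ Rev.\ C 91 (2015) 054908.
\bibitem{LMW} T.~Liou, A.~H.~Mueller and B.~Wu, Nucl.\ Phys.\ A 916 (2013) 102.
\bibitem{Argyres} E.~N.~Argyres \emph{et al.}, Phys.\ Lett.\ B 358 (1995) 339.
\end{thebibliography}

\end{document}
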